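\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator*{\Res}{Res}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\tV}{\widetilde{V}}

\begin{document}

\title{A residue recursion for the Norbury-Scott polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norbury and Scott proved that the Eynard-Orantin invariants of a genus zero plane curve on which $x$ has degree two are generating functions of even quasi-polynomials, and determined their degree. We give a short proof. In an exponential coordinate at the branch points the defining recursion acts directly on the quasi-polynomials, and their evenness, degree and top coefficients can be read off from one formula.
\end{abstract}

\maketitle

\section{Introduction}

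The recursion of Eynard and Orantin \cite{EO} produces, from two functions $x$ and $y$ on a Riemann surface, multilinear differentials $\omega^g_n$ indexed by $g\geq0$ and $n>0$. Norbury and Scott \cite{NS} studied it for the curves
\begin{equation}\label{eq:curve}
C=\begin{cases}x=a+c(z+1/z)\\ y=y(z)\end{cases}
\end{equation}
where $c\neq0$ and $y$ is holomorphic near $z=\pm1$ with $y'(\pm1)\neq0$. For suitable $y$ the Taylor coefficients of $\omega^g_n$ at the origin count lattice points in the moduli space of curves \cite{Nor}, or maps with tight boundaries \cite{BGM}. The purpose of this paper is to give a short proof of the main theorem of \cite{NS}, which describes these coefficients for every $y$.

A \emph{quasi-polynomial} will mean a function of positive integers $b_1,\dots,b_n$ which is a polynomial once the parities of the $b_i$ are fixed. Its degree is the largest total degree of these polynomials.

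\begin{theorem}[\cite{NS}]\label{th:main}
Let $2g-2+n>0$. Near $z_1=\dots=z_n=0$ the invariants of the curve \eqref{eq:curve} have the form
\begin{equation}\label{eq:expand}
\omega^g_n(z_1,\dots,z_n)=\sum_{b_i>0}N^g_n(b_1,\dots,b_n)\,d(z_1^{b_1})\cdots d(z_n^{b_n})
\end{equation}
where $N^g_n$ is a quasi-polynomial in $b_1^2,\dots,b_n^2$, of degree exactly $3g-3+n$ in these variables. Each polynomial representing $N^g_n$ is symmetric in the variables of equal parity.
\end{theorem}

Write $N^g_{n,k}$ for the polynomial that represents $N^g_n$ when $b_1,\dots,b_k$ are odd and the other $b_i$ are even. The proof of Theorem~\ref{th:main} exhibits its top degree part, and a comparison with the Witten-Kontsevich theorem then gives the second theorem of \cite{NS}.

\begin{theorem}[\cite{NS}]\label{th:inter}
If $\beta_1+\dots+\beta_n=3g-3+n$, the coefficient of $\prod b_i^{2\beta_i}$ in $N^g_{n,k}$ is
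\[
\frac{y'(1)^{2-2g-n}+(-1)^ky'(-1)^{2-2g-n}}{x''(1)^{2g-2+n}\,2^{3g-3+n}\,\beta_1!\cdots\beta_n!}
\int_{\overline{\modm}_{g,n}}\psi_1^{\beta_1}\cdots\psi_n^{\beta_n},
\]
where $\psi_i$ is the first Chern class of the $i$th tautological line bundle.
\end{theorem}

The idea is to put $z=\pm e^s$ at the branch points. The recursion kernel then becomes a generating function of $(\pm1)^b\sinh(bs)/b$, and $\omega^0_2$ contributes $(\pm1)^b\cosh(bs)$. Both are even in $b$, and both are homogeneous if $b$ has degree $1$ and $s$ has degree $-1$. Theorem~\ref{th:main} follows by one induction. The only property of the invariants that we quote is the symmetry of $\omega^g_n$, and it is used only for the last sentence of the theorem.

The proof in \cite{NS} also quotes the location and order of the poles of $\omega^g_n$, the vanishing of its residues, and its behaviour under $z_i\mapsto1/z_i$. Binomial expansions and a reciprocity lemma give evenness and bound the degree in each variable separately. The total degree is reached only through Theorem~\ref{th:inter}, using asymptotics in terms of the Airy curve and a system of $2^n$ linear equations. Later work offers other routes. The invariants of any regular spectral curve expand in a basis of differentials attached to the coordinates $\sqrt{x-x(\alpha)}$ at the branch points $\alpha$, with total index at most $3g-3+n$ \cite{Eyn,DOSS,ABCO}, see \cite[Proposition~2.7]{BEG}. To recover Theorem~\ref{th:main} from that structure theorem one must still expand the basis at $z=0$ and control the top coefficients. For one-cut matrix models, Giacchetto, Maity and Mazenc \cite{GMM} derive a recursion for $N^g_n$ involving sums over all positive lengths, and obtain the top degree terms from its continuum limit. The argument below needs no structure theorem, change of basis, summation over lengths or limit.

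Its individual ingredients are known. Counting pole orders along the recursion is a standard technique. For $y=z$, Chapman, Mulase and Safnuk \cite{CMS} take the Laplace transform in exponential variables and find its degree by induction. Sums and differences of the functions $\phi_{2l}(\pm z)$ defined below, and their behaviour under $z\mapsto1/z$, are used by Chaudhuri, Do and Moskovsky \cite{CDM}. Ahmed and Naskar \cite{AN} use the same functions, and prove the upper bound on the total degree for one family of curves \eqref{eq:curve}. The substitution \eqref{eq:topsub} is the Laplace transform used in \cite{EOWP}. Our contribution is to combine these in the single formula \eqref{eq:Nrec}.

Section~\ref{sec:EO} recalls the recursion and records three elementary expansions. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:example} tests \eqref{eq:Nrec} on examples.

\section{Eynard-Orantin invariants}\label{sec:EO}

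The branch points of $x$ on the curve \eqref{eq:curve} are $z=\pm1$, and its two sheets are exchanged by $z\mapsto1/z$. Call $(g,n)$ \emph{stable} if $2g-2+n>0$. With the signs of \cite{NS}, the invariants are defined by $\omega^0_2=dz_1dz_2/(z_1-z_2)^2$ and, for $(g,n+1)$ stable and $S=\{1,\dots,n\}$,
\begin{multline}\label{eq:EOrec}
\omega^g_{n+1}(z_0,z_S)=\sum_{\epsilon=\pm1}\Res_{z=\epsilon}K(z_0,z)\Big[\omega^{g-1}_{n+2}(z,1/z,z_S)\\
+\sideset{}{'}\sum\omega^{g_1}_{|I|+1}(z,z_I)\,\omega^{g_2}_{|J|+1}(1/z,z_J)\Big],
\end{multline}
\[
K(z_0,z)=\frac{-\int_{1/z}^{z}\omega^0_2(\,\cdot\,,z_0)}{2\,(y(z)-y(1/z))\,dx(z)}.
\]
Here and below $\sum'$ runs over $g_1+g_2=g$ and $I\sqcup J=S$, omitting terms with a factor of type $(0,1)$, and the first term in the bracket is absent when $g=0$. Thus every factor $\omega^h_m$ in the bracket is either $\omega^0_2$, or is stable with $2h-2+m<2g-2+(n+1)$.

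Each $\omega^g_n$ is symmetric in its $n$ arguments \cite[Theorem~4.6]{EO}. This applies to all the curves \eqref{eq:curve}, since a given $\omega^g_n$ involves only finitely many derivatives of $y$ at $\pm1$, so that $y$ may be replaced by a polynomial.

\subsection{Quasi-polynomials and the exponential coordinate}
The functions
\[
\prod_i\eta_i^{b_i}b_i^{l_i},\qquad \eta_i=\pm1,\quad l_i\geq0,
\]
form a basis of the quasi-polynomials, because the $2^n$ characters $\prod\eta_i^{b_i}$ form a basis of the functions of the parities. From now on degrees are counted in the $b_i$, so this basis element has degree $\sum l_i$. A quasi-polynomial is \emph{even} if only even $l_i$ occur in it.

Define the discrete Laplace transform of a quasi-polynomial $f$ by
\[
\cl f=\sum_{b_i>0}f(b_1,\dots,b_n)\prod_i b_iz_i^{b_i}.
\]
It takes a product of functions of disjoint sets of variables to the product of their transforms. The series converges for $|z_i|<1$ to a rational function, since in one variable
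\[
\cl(\eta^bb^l)=\phi_l(\eta z),\qquad \phi_l(z)=\Big(z\frac{d}{dz}\Big)^{l}\frac{z}{(1-z)^2}.
\]
We apply $\cl$ to a Laurent series in $s$ coefficient by coefficient. If we write
\[
\omega^g_n=w^g_n(z_1,\dots,z_n)\,\frac{dz_1}{z_1}\cdots\frac{dz_n}{z_n}
\]
then \eqref{eq:expand} says that $w^g_n=\cl N^g_n$.

\begin{lemma}\label{lem}
Let $\epsilon,\eta\in\{\pm1\}$, $z=\epsilon e^s$ and $\sigma_\epsilon=1/(2c\,y'(\epsilon))$. The following hold as Laurent series in $s$.
\begin{enumerate}
\item[(i)] $(y(z)-y(1/z))\,dx=D_\epsilon(s)\,ds$, with $D_\epsilon$ even and $D_\epsilon(s)=2s^2/\sigma_\epsilon+O(s^4)$.
\item[(ii)] $w^0_2(z^{\pm1},z_j)=\cl(\epsilon^{b_j}e^{\mp b_js})$ and $w^0_2(z,1/z)=1/(4\sinh^2s)$.
\item[(iii)] $\phi_{2l}(\eta z)$ is even in $s$ and equals $\delta_{\eta,\epsilon}\,(2l+1)!\,s^{-2l-2}+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $dx=2\epsilon c\sinh s\,ds$, and $y(\epsilon e^s)-y(\epsilon e^{-s})$ is odd with linear term $2\epsilon y'(\epsilon)s$.

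(ii) Both formulae come from $w^0_2(z,z_j)=zz_j/(z-z_j)^2$. For $|z_j|<1/2$ this equals $\sum_{b>0}b\,z^{-b}z_j^b$, uniformly for small $s$, so we may expand in $s$ term by term. The resulting identities between coefficients are rational in $z_j$, hence hold for all $z_j\neq\epsilon$.

(iii) Apply $(d/ds)^{2l}$ to
\begin{equation}\label{eq:phi0}
\phi_0(e^s)=\frac{1}{4\sinh^2(s/2)}=\frac1{s^2}-\frac1{12}+O(s^2),\qquad
\phi_0(-e^s)=\frac{-1}{4\cosh^2(s/2)},
\end{equation}
both of which are even.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show by induction on $2g-2+n>0$ that $w^g_n=\cl N^g_n$ for an even quasi-polynomial of the form
\begin{equation}\label{eq:claim}
N^g_n=\sum_{\epsilon=\pm1}\epsilon^{b_1+\dots+b_n}\,\sigma_\epsilon^{2g-2+n}\,V^g_n(b_1,\dots,b_n)+\text{terms of lower degree},
\end{equation}
where $V^g_n$ is a non-zero even polynomial, homogeneous of degree $6g-6+2n$, with non-negative coefficients. Assume this for all the stable factors on the right of \eqref{eq:EOrec}. We prove it for $(g,n+1)$. For $(0,3)$ and $(1,1)$ there are no stable factors, so no separate base case is needed.

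\medskip
\noindent\emph{The recursion.}
Fix $\epsilon$ and put $z=\epsilon e^s$. For a stable factor of type $(h,m)$, let $\hN^h_m(s,b_I)$ and $\hN^h_m(s,s,b_I)$ be the Laurent series obtained from $N^h_m$ by making the linear substitution
\begin{equation}\label{eq:sub}
\eta^bb^{2l}\longmapsto\phi_{2l}(\eta\epsilon e^s)
\end{equation}
in the first variable, respectively in each of the first two variables. By Lemma~\ref{lem}(iii) the right side of \eqref{eq:sub} is unchanged by $s\mapsto-s$, so
\begin{equation}\label{eq:stable}
w^h_m(z^{\pm1},z_I)=\cl\hN^h_m(s,b_I),\qquad w^h_m(z,1/z,z_I)=\cl\hN^h_m(s,s,b_I).
\end{equation}
For type $(0,2)$ define
\[
\hN^0_2(s,b)=\epsilon^b\cosh bs,\qquad \hN^0_2(s,s)=\frac{1}{4\sinh^2s}.
\]
We claim that $w^g_{n+1}=\cl N^g_{n+1}$, where
\begin{multline}\label{eq:Nrec}
N^g_{n+1}(b_0,b_S)=\sum_{\epsilon=\pm1}\epsilon^{b_0}\Res_{s=0}\frac{\sinh b_0s}{b_0\,D_\epsilon(s)}
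\Big[\hN^{g-1}_{n+2}(s,s,b_S)\\
+\sideset{}{'}\sum\hN^{g_1}_{|I|+1}(s,b_I)\,\hN^{g_2}_{|J|+1}(s,b_J)\Big]ds.
\end{multline}
Indeed, integrating Lemma~\ref{lem}(ii) from $-s$ to $s$ gives
\[
K(z_0,z)=-\cl\Big(\epsilon^{b_0}\frac{\sinh b_0s}{b_0\,D_\epsilon(s)}\Big)\frac{dz_0}{z_0\,ds}.
\]
Since $d\log z^{\pm1}=\pm ds$, the bracket in \eqref{eq:EOrec} is $-(ds)^2\prod_{j\in S}dz_j/z_j$ times the same bracket with $w$ in place of $\omega$. The two signs cancel. Inserting \eqref{eq:stable} and Lemma~\ref{lem}(ii), we obtain \eqref{eq:Nrec} with $e^{\mp b_js}$ in place of each $\cosh b_js$. This makes no difference. If the other factor of the product is stable, the two orders of the factors together multiply it by $e^{-b_js}+e^{b_js}=2\cosh b_js$. If both factors have type $(0,2)$, the discrepancy is $O(s)$, and it leaves no residue because the kernel has only a simple pole. This proves the claim.

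The coefficients of every series in \eqref{eq:Nrec} are even quasi-polynomials, and the residue is a finite sum of products of such coefficients. Hence $N^g_{n+1}$ is an even quasi-polynomial.

\medskip
\noindent\emph{The degree.}
Give $s$ degree $-1$. Degrees add under multiplication, and taking the coefficient of $s^{-1}$ lowers degree by one. By Lemma~\ref{lem}(i),
\[
\frac{\sinh b_0s}{b_0\,D_\epsilon(s)}=\sigma_\epsilon\frac{\sinh b_0s}{2b_0s^2}+\text{terms of lower degree},
\]
where the first term is homogeneous of degree $1$. By Lemma~\ref{lem}(iii), the substitution \eqref{eq:sub} raises degree by at most $2$. The part which raises it by $2$ vanishes for $\eta\neq\epsilon$, and for $\eta=\epsilon$ it drops $\eta^b$ and substitutes
\begin{equation}\label{eq:topsub}
b^{2l}\longmapsto(2l+1)!\,s^{-2l-2}.
\end{equation}
Let $\tV^h_m$ be obtained from $V^h_m$ by making the substitution \eqref{eq:topsub} in the first $r$ variables, where $r=1$ or $2$, and call the remaining variables $b_I$. Then \eqref{eq:claim} gives
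\[
\hN^h_m=\epsilon^{\sum_{i\in I}b_i}\,\sigma_\epsilon^{2h-2+m}\,\tV^h_m+\text{terms of lower degree},
\]
with $\tV^h_m$ homogeneous of degree $6h-6+2m+2r$. The same statement holds for $(h,m)=(0,2)$ if we put $\tV^0_2(s,b)=\cosh bs$ and $\tV^0_2(s,s)=1/(4s^2)$.

The leading part of each term in the bracket of \eqref{eq:Nrec} therefore has degree
\[
6(g-1)-6+2(n+2)+4=(6g_1-2+2|I|)+(6g_2-2+2|J|)=6g-6+2(n+1)
\]
and carries the same factor $\epsilon^{b_1+\dots+b_n}\sigma_\epsilon^{2g-2+n}$. The kernel adds one to the degree and the residue removes it. So \eqref{eq:claim} holds for $(g,n+1)$, with the even homogeneous polynomial
\begin{multline}\label{eq:Vrec}
V^g_{n+1}(b_0,b_S)=\Res_{s=0}\frac{\sinh b_0s}{2b_0s^2}
\Big[\tV^{g-1}_{n+2}(s,s,b_S)\\
+\sideset{}{'}\sum\tV^{g_1}_{|I|+1}(s,b_I)\,\tV^{g_2}_{|J|+1}(s,b_J)\Big]ds,
\end{multline}
provided that this is non-zero and has non-negative coefficients.

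Each $\tV$ is even in $s$, has non-negative coefficients, and contains a term in which the exponent of $s$ is at most $0$. The bracket is a non-empty sum of products of such series, so it has the same three properties. Since
\begin{equation}\label{eq:res}
\Res_{s=0}\frac{\sinh b_0s}{2b_0s^2}\,s^{-2l}\,ds=
\begin{cases}\dfrac{b_0^{2l}}{2\,(2l+1)!},&l\geq0,\\[2mm] 0,&l<0,\end{cases}
\end{equation}
$V^g_{n+1}$ is non-zero with non-negative coefficients, and the induction is complete.

\medskip
The characters $1$ and $(-1)^{b_1+\dots+b_n}$ are independent and $\sigma_{\pm1}\neq0$, so \eqref{eq:claim} shows that $N^g_n$ has degree exactly $3g-3+n$ in the $b_i^2$. Finally, $N^g_n$ is a symmetric function because $\omega^g_n$ is symmetric. A permutation of variables of equal parity preserves the parity class, and hence preserves the unique polynomial representing $N^g_n$ on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inter}]
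Put
\[
[\beta_1,\dots,\beta_n]_g=\prod_i(2\beta_i+1)!!\int_{\overline{\modm}_{g,n}}\psi_1^{\beta_1}\cdots\psi_n^{\beta_n},
\]
taken to be zero if $(g,n)$ is not stable or some $\beta_i<0$. The Witten-Kontsevich theorem \cite{Wit,Kon}, in the form given in \cite{DVV}, states that these numbers are determined by $[0,0,0]_0=1$, $[1]_1=1/8$ and, for all other stable $(g,n+1)$,
\begin{multline}\label{eq:DVV}
[l,\beta_S]_g=\sum_{j\in S}(2\beta_j+1)\,[l+\beta_j-1,\beta_{S\setminus j}]_g\\
+\frac12\sum_{p+q=l-2}\Big([p,q,\beta_S]_{g-1}+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}[p,\beta_I]_{g_1}[q,\beta_J]_{g_2}\Big).
\end{multline}
Expand $V^g_n$ in products of the monomials $u_l(b)=b^{2l}/(2l+1)!$. The substitution \eqref{eq:topsub} sends $u_p$ to $s^{-2p-2}$, the residue \eqref{eq:res} sends $s^{-2l}$ to $\frac12u_l(b_0)$, and $\cosh bs=\sum_{\beta\geq0}(2\beta+1)s^{2\beta}u_\beta(b)$. So \eqref{eq:Vrec} gives $V^0_3=1$ and $V^1_1=\frac18u_1$, and in all other cases it is the recursion \eqref{eq:DVV} for the coefficients. The first sum in \eqref{eq:DVV} comes from the two terms containing $\cosh b_js$, for each $j$. Hence
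\[
V^g_n=\sum_\beta[\beta_1,\dots,\beta_n]_g\prod_iu_{\beta_i}(b_i)
=\sum_\beta\prod_i\frac{b_i^{2\beta_i}}{2^{\beta_i}\beta_i!}\int_{\overline{\modm}_{g,n}}\psi_1^{\beta_1}\cdots\psi_n^{\beta_n}.
\]
Substitute this in \eqref{eq:claim}, where $\epsilon^{b_1+\dots+b_n}=\epsilon^k$ and $\sigma_\epsilon=1/(x''(1)\,y'(\epsilon))$.
\end{proof}

\section{Examples}\label{sec:example}

The calculations in this section are not needed for the proofs. They illustrate \eqref{eq:Nrec} and check its signs. Define $\rho_\epsilon$ by
\[
D_\epsilon(s)=\frac{2s^2}{\sigma_\epsilon}\big(1+\rho_\epsilon s^2+O(s^4)\big)
\]
and write $|b|=\sum b_i$. For any curve \eqref{eq:curve}, formulae \eqref{eq:Nrec} and \eqref{eq:phi0} give
\[
N^0_3=\sum_\epsilon\epsilon^{|b|}\sigma_\epsilon,\qquad
N^1_1=\sum_\epsilon\epsilon^{b_1}\frac{\sigma_\epsilon}{48}\,(b_1^2-2-6\rho_\epsilon),
\]
\[
N^0_4=\sum_\epsilon\epsilon^{|b|}\frac{\sigma_\epsilon^2}{4}\Big(2\sum_ib_i^2-1-12\rho_\epsilon\Big)
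-\frac{\sigma_1\sigma_{-1}}{4}\sum_{i<j}(-1)^{b_i+b_j}.
\]
The last sum comes from the case $\eta\neq\epsilon$ of \eqref{eq:sub}. It is the first term in which the two branch points interact, and it has lower degree, as \eqref{eq:claim} requires.

\subsection{\fbox{$y=z^m/m$} Monomials}
For $x=z+1/z$ and $y=z^m/m$ we have $D_\epsilon(s)=4\epsilon^{m+1}\sinh(s)\sinh(ms)/m$, so $\sigma_\epsilon=\epsilon^{m+1}/2$ and $\rho_\epsilon=(m^2+1)/6$. The curve $y=\ln z$ gives the same values with $m=0$. The resulting polynomials are listed in Table~\ref{tab} and agree with the tables of \cite{NS}.

\begin{table}[ht]
\caption{$N^g_{n,k}$ for $y=z^m/m$}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||c|c|c|c|c||}
\hline\hline
$g$&$n$&$k$&$m$ odd&$m$ even\\ \hline
0&3&0,2&$1$&$0$\\ \hline
0&3&1,3&$0$&$1$\\ \hline
1&1&0&$\frac1{48}(b_1^2-m^2-3)$&$0$\\ \hline
1&1&1&$0$&$\frac1{48}(b_1^2-m^2-3)$\\ \hline
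0&4&0,4&$\frac14(\sum b_i^2-m^2-3)$&$\frac14(\sum b_i^2-m^2)$\\ \hline
0&4&1,3&$0$&$0$\\ \hline
0&4&2&$\frac14(\sum b_i^2-m^2-1)$&$\frac14(\sum b_i^2-m^2-2)$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
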